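\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{rem}{Remark}[section]
\newdefinition{defin}{Definition}[section]
\newproof{pf}{Proof}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Additive Noise Removes Shock Fronts from Anisotropic Degenerate Parabolic-Hyperbolic Equations}
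\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effect of stochastic forcing on the shock waves of anisotropic degenerate parabolic-hyperbolic equations. The diffusion matrix is constant with a one-dimensional kernel, and the flux, which may be heterogeneous, is genuinely nonlinear in the direction of the kernel. The Burgers equation with transverse viscosity is the model case; without forcing, it has all the shock waves of the inviscid Burgers equation. We prove that a spatially smooth additive noise, of arbitrarily small amplitude and with as few as two Fourier modes, removes the shock fronts. For every bounded initial datum, almost surely, the jump set of the solution has zero surface measure at almost every time, the kinetic defect measure vanishes, the entropy inequalities are equalities, and the vanishing viscosity limit has no anomalous dissipation. For the model case with spatially homogeneous noise, our condition on the forced modes is also necessary. Shock fronts are absent for a generic smooth deterministic force as well.
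\end{abstract}
\end{frontmatter}

\section{Introduction}

We consider the anisotropic degenerate parabolic-hyperbolic equation with stochastic forcing
\begin{equation}\label{eq:main}
\pd_t u+\nabla\cdot\FF(u,\x)=\nabla\cdot(\A\nabla u)+\sum_k g_k(\x)\dot W_k
\qquad\mbox{for $\x\in\T^d$, $d\ge2$},
\end{equation}
with deterministic initial data
\begin{equation}\label{eq:data}
u|_{t=0}=u_0\in L^\infty(\T^d).
\end{equation}
Here $\A$ is a constant positive semi-definite matrix and the $W_k$ are independent standard Brownian motions. The basic example is the randomly forced Burgers equation with transverse viscosity:
\begin{equation}\label{eq:model}
\pd_tu+u\,\pd_xu=\pd_y^2u+c\big(\cos(2\pi y)\dot W_1+\sin(2\pi y)\dot W_2\big)\qquad\mbox{on $\T^2$}.
\end{equation}

The theory of such equations is designed to accommodate shock waves. The kinetic formulation of Chen--Perthame \cite{CP03} contains, besides the parabolic dissipation, a non-negative \emph{kinetic defect measure}
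\[
m^u=\lim_{\ep\to0}\ep|\nabla u^\ep|^2\,\delta_{u^\ep}(\xi),
\]
where $u^\ep$ solves the equation with an added viscosity $\ep\Delta u^\ep$. Following the work on stochastic balance laws in \cite{FN08,DV10,CDK12}, well-posedness was established by Hofmanov\'a \cite{Hof13} and Debussche--Hofmanov\'a--Vovelle \cite{DHV16}. Chen--Pang \cite{CP21}, whose paper is our starting point, obtained continuous dependence and fractional $BV$ estimates for heterogeneous fluxes. These results do not say whether shocks actually occur, or whether $m^u$ is non-zero. For $c=0$ both happen: every entropy solution of the inviscid Burgers equation solves \eqref{eq:model}.

In this paper, we show that for every $c\ne0$ the shock fronts and the defect measure disappear. We make the following assumptions, in which $D_\x$ denotes differentiation in $\x$ at fixed $u$.
\begin{itemize}
\item[(H1)] $\FF$ is smooth, $|\FF_u|+|D_\x\cdot\FF|\le C(1+|u|)$, and $\sum_k\|g_k\|_{H^s}^2<\infty$ for every $s$.
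\item[(H2)] $\ker\A=\R\e$ for a unit vector $\e$, and $\e\cdot\FF_{uu}>0$.
\item[(H3)] For every $\x\in\T^d$, there are $k,l$ such that $\A(g_k\nabla g_l-g_l\nabla g_k)(\x)\ne0$.
\end{itemize}
Condition (H2) is Lax's genuine nonlinearity in every direction without diffusion, which is possible only if $\dim\ker\A\le1$. Condition (H3) holds as soon as the noise contains $\cos(2\pi\mathbf k\cdot\x)$ and $\sin(2\pi\mathbf k\cdot\x)$ for one wave vector with $\A\mathbf k\neq0$.

\begin{thm}\label{thm:main}
Assume {\rm (H1)--(H3)}. Let $T>0$, and let $u=\lim_{\ep\to0}u^\ep$ be the solution of \eqref{eq:main}--\eqref{eq:data} on $[0,T]$. Then, almost surely, the following hold{\rm :}
\begin{itemize}
\item[\rm (i)] For almost every $t$, the function $u(t,\cdot)$ belongs to $BV(\T^d)$, is continuous on almost every line parallel to $\e$, and has a jump set of zero $\mathcal H^{d-1}$--measure.
\item[\rm (ii)] $\sqrt\A\nabla u^\ep\to\sqrt\A\nabla u$ strongly in $L^2([0,T]\times\T^d)$, and
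\[
\lim_{\ep\to0}\ \ep\int_0^T\!\!\int_{\T^d}|\nabla u^\ep|^2\,\d\x\,\d t=0.
\]
\item[\rm (iii)] $m^u=0$, and the entropy inequalities are equalities. In particular, if $\FF=\FF(u)$, then, with norms and inner products in $L^2(\T^d)$,
\[
\|u(t)\|^2+2\int_0^t\|\sqrt\A\nabla u\|^2\,\d\tau
=\|u_0\|^2+t\sum_k\|g_k\|^2+2\sum_k\int_0^t(u,g_k)\,\d W_k.
\]
\end{itemize}
\end{thm}

The initial data may contain shocks, and the noise need not act in the variable in which the diffusion is missing. Some condition on the noise is needed: Corollary \ref{cor:sharp} shows that (H3) is necessary for the model equation with spatially homogeneous noise.

Whether noise can prevent shocks is a natural question in regularization by noise, and for Burgers-type equations the known answers are mostly negative. With additive noise, the stationary solutions of the inviscid Burgers equation contain shocks, by E--Khanin--Mazel--Sinai \cite{EKMS00}, and the mean dissipation does not vanish with the viscosity; see \cite{BK21}. Transport noise restores uniqueness for some irregular fluxes, by Gess--Maurelli \cite{GM18}, but shocks still form \cite{ABT19}. The positive results closest to ours put the noise in the nonlinear flux. Gess--Souganidis \cite{GS17} obtained fractional Sobolev regularity in this way, and Gassiat--Gess \cite{GG19} obtained $C^{1,1}$ bounds for Hamilton--Jacobi equations in which the noise repeatedly reverses the sign of the Hamiltonian. We know of no earlier result in which an additive noise removes shock fronts.

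For the deterministic equation with partial diffusion, entropy solutions were constructed by Escobedo--V\'azquez--Zuazua \cite{EVZ94}. Citti--Pascucci--Polidoro \cite{CPP01} proved that classical solutions of the model equation are smooth where $\pd_yu\ne0$. Collot--Ghoul--Masmoudi \cite{CGM22} constructed solutions whose gradient blows up. They observed that a tilted one-dimensional profile solves a viscous Burgers equation, and they asked what the generic behavior is, and what the set of discontinuities looks like after blow-up. Theorem \ref{thm:main} and Corollary \ref{cor:baire} show that, for a generic force, this set carries neither area nor dissipation. We do not exclude gradient blow-up, or discontinuities on smaller sets. This is in contrast with one-dimensional conservation laws, where shock curves are structurally stable \cite{Sch73}.

The heuristic reason for the theorem is as follows. The diffusion forces a shock front to be normal to $\e$, so its speed is the same at all of its points. The Rankine--Hugoniot condition is then overdetermined, and a force that varies along the front violates it. The difficulty is that the jump set need not contain any piece of a smooth front. A priori, it could be a Cantor-like set of positive area whose gaps are filled by curved continuous layers of all thicknesses. We prove that such a set is flat to order $\frac52$ in the diffusive variables, which is better than the parabolic order $2$. This gain allows us to enclose the set and its gaps in a thin window through whose boundary the flux is controlled. The mass, inside the window, of the difference of two solutions solves a heat equation, and this shows that two solutions with slightly different forces cannot both have a front.

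The use of blow-ups at shock points follows De Lellis--Otto--Westdickenberg \cite{DOW03}. The strategy of showing that nearby members of a family of solutions cannot share a singularity is borrowed from the generic regularity theory of minimal hypersurfaces and free boundaries \cite{HS85,FRS20}. Our proof uses the linearity of the diffusion and the additivity of the noise. We make no claim for the nonlinear diffusion matrices and multiplicative noises of \cite{CP21}, or for kernels of dimension two or more.

\smallskip
The remaining six sections are organized as follows. In \S\ref{sec:path}, we define the solution for every noise path and derive its basic bounds. In \S\ref{sec:frame}, we prove two estimates for the linearized equation. In \S\ref{sec:flat}, we establish the flatness of shock fronts, and in \S\ref{sec:inst}, their instability. In \S\ref{sec:as}, we deduce that there are almost surely no fronts. In \S\ref{sec:defect}, we show that the defect measure vanishes and discuss the necessity of (H3).

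\smallskip
We end with some notation. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. Let $n=d-1$, and choose linear coordinates $(x,y)\in\R\times\R^n$, with $x=\e\cdot\x$, in which
\[
\A:\nabla^2=\Delta_y,\qquad \nabla\cdot\FF=\pd_xf+\nabla_y\cdot G,\qquad f_{uu}>0.
\]
We write $z=(t,y)$ and $u=u(z,x)$, and we set
\[
\|z\|=\max\{|t|^{1/2},|y|\},\qquad \an{z}=|t|+|y|^{5/2},
\]
\[
Q_r(z)=\{z':\|z'-z\|<r\},\qquad B_r(z,x)=Q_r(z)\times(x-r^2,x+r^2).
\]
The center is omitted when it is the origin or is clear from the context. Density points are taken with respect to the sets $Q_r$. For a bounded measurable drift $(b,\beta)$, we use the operators
\[
\PP\mu=\pd_t\mu+\pd_x(b\mu)+\nabla_y\cdot(\beta\mu)-\Delta_y\mu,\qquad
L=\pd_t+b\,\pd_x+\beta\cdot\nabla_y+\Delta_y,
\]
so that $\int\phi\,\PP\mu=-\int\mu\,L\phi$. The heat kernel in the variables $z$ is denoted by $\Gamma$.

\section{Pathwise Formulation}\label{sec:path}

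Let $\X$ be the space of paths $Z\in C([0,T];C^\infty(\T^d))$ with $Z(0)=0$. Set
\[
\|Z\|_3=\sup_t\|Z(t)\|_{C^3},\qquad \X_N=\{Z\in\X:\|Z\|_3\le N\}\quad\mbox{for $N\in\mathbb N$}.
\]
By (H1), the path $Z=\sum_kg_kW_k$ belongs to $\X$ almost surely. For any $Z\in\X$ and $\ep\in(0,1)$, let $\A_\ep=\A+\ep\mathbf I$ and $u^\ep=v^\ep+Z$, where
\begin{equation}\label{eq:visc}
\pd_tv^\ep+\nabla\cdot\FF(v^\ep+Z,\x)=\A_\ep:\nabla^2(v^\ep+Z),\qquad v^\ep|_{t=0}=u_0.
\end{equation}
In non-divergence form,
\begin{equation}\label{eq:nondiv}
\pd_tv^\ep+\FF_u(u^\ep,\x)\cdot\nabla v^\ep-\A_\ep:\nabla^2v^\ep=S_\ep(t,\x,v^\ep),
\end{equation}
with $S_\ep=\A_\ep:\nabla^2Z-\FF_u\cdot\nabla Z-D_\x\cdot\FF$. Since $|S_\ep|\le C(1+|v^\ep|)$, the maximum principle gives $|v^\ep|\le C$, and $v^\ep$ is a classical solution for $t>0$. In this section $Z\in\X_N$, and the constants depend only on $N$, $T$, $\FF$, $\A$, and $\|u_0\|_{L^\infty}$.

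\begin{lma}\label{lem:conv}
For every $Z\in\X$, the functions $u^\ep$ converge in $C([0,T];L^1(\T^d))$ to a bounded function $u=u[Z]=v+Z$. The map $Z\mapsto u[Z]$ is continuous with respect to $\|\cdot\|_3$.
\end{lma}

\begin{pf}
This is the doubling of variables of Kruzhkov \cite{Kru70}. Let $v_1,v_2$ solve \eqref{eq:visc} with $(\ep_1,Z_1)$ and $(\ep_2,Z_2)$. Let $J_\theta(\h)=c\,\theta^{-d}(1+|\h/\theta|^2)^{-d-1}$ have unit mass on $\R^d$, and set
\[
I(t)=\int_{\R^d}\int_{\T^d}J_\theta(\h)\,|v_1(t,\x)-v_2(t,\x+\h)|\,\d\x\,\d\h.
\]
The terms containing $\A:\nabla^2v_i$ have a good sign, by Kato's inequality for fixed $\h$. Since $|\h||\nabla J_\theta|\le CJ_\theta$, the other terms give
\[
I'\le C\big(I+\theta+\theta^{-1}\|Z_1-Z_2\|_3+\theta^{-2}(\ep_1+\ep_2)\big),\qquad 0<\theta<1.
\]
Moreover, $I(0)\to0$ as $\theta\to0$. The same bound for the pair $(v_2,v_2)$ controls the translates of $v_2$. Both claims now follow from the Gronwall and triangle inequalities.\qed
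\end{pf}

The kinetic solution is constructed as this limit in \cite{Hof13,DHV16,CP21}. By the solution of \eqref{eq:main}--\eqref{eq:data}, we always mean $u[\sum_kg_kW_k]$.

\begin{lma}\label{lem:basic}
Let $Z\in\X_N$ and $u=u[Z]$. The following hold for $\frac1{4N}<t<T${\rm :}
\begin{itemize}
\item[\rm (i)] $\pd_xu\le C$, and $z\mapsto u(z,\cdot)$ is continuous with values in $L^1_{\rm loc}(\R)$.
\item[\rm (ii)] There is a non-negative $\mu\in L^2_{\rm loc}$ with $|\nabla_yu|\le C\mu$ such that, for the drift $(b,\beta)=(f_u,G_u)(u,\x)$,
\begin{equation}\label{eq:mu}
\PP\mu\le C\mu+\nu,\qquad \nu:=C(C-\pd_xu)\ge0.
\end{equation}
For every constant $k$ in a bounded set, there is a field $\mathbf q$ with $|\mathbf q|\le C(v-k)^2$ such that
\begin{equation}\label{eq:locen}
\mu^2+\tfrac12(\pd_t-\Delta_y)(v-k)^2+\nabla\cdot\mathbf q\le C.
\end{equation}
\item[\rm (iii)] If $h$ is smooth, $Z+h\in\X_N$, and $w=u[Z+h]-u$, then
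\begin{equation}\label{eq:kato}
\PP w=\pd_th,\qquad \PP|w|\le|\pd_th|
\end{equation}
for the drift $(b,\beta)=\int_0^1(f_u,G_u)(u+\lambda w,\x)\,\d\lambda$.
\end{itemize}
\end{lma}

\begin{pf}
1. {\it One-sided bound}. This is Oleinik's estimate, combined with Bernstein's change of unknown to handle the flux $G$. Write $v^\ep=\Phi(V)$, where $\Phi(V)=K\int_0^Ve^{-\xi^2/2}\d\xi$ and $K$ is so large that $|V|\le1$. By \eqref{eq:nondiv},
\[
\pd_tV+f_u\pd_xV+G_u\cdot\nabla_yV-\A_\ep:\nabla^2V+V\,\A_\ep\nabla V\cdot\nabla V=S_\ep/\Phi'(V).
\]
Differentiate in $x$. At a spatial maximum of $q=\pd_xV$ where $q\ge1$, we obtain
\[
\pd_tq+cq^2+q|\nabla_yV|^2\le Cq(1+|\nabla_yV|)
\]
with $c>0$, because $f_{uu}>0$. Hence $\pd_tq\le-cq^2+Cq$ there, and $q\le C(1+1/t)$.

It follows that $u$ has locally bounded variation in $x$, uniformly in $z$. For $\psi\in C_c^\infty(\R)$, the function $\int v\psi\,\d x$ solves a heat equation whose right-hand side is a bounded function plus the divergence of a bounded field, so it is locally H\"older continuous in $z$. These two facts give the continuity in (i).

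2. {\it The transverse gradient}. The vector $P=(1,\nabla_yv^\ep)$ satisfies
\[
\pd_tP+\nabla\cdot\big(\FF_u(u^\ep,\x)P\big)-\A_\ep:\nabla^2P=R,\qquad |R|\le C(|P|+|\pd_xv^\ep|).
\]
By convexity, $|P|$ is a subsolution of the same equation with source $|R|$. By Step 1, $|\pd_xv^\ep|\le C-\pd_xu^\ep$. Multiplying \eqref{eq:nondiv} by $v^\ep-k$ gives
\[
\A_\ep\nabla v^\ep\cdot\nabla v^\ep+\tfrac12(\pd_t-\A_\ep:\nabla^2)(v^\ep-k)^2
+\nabla\cdot\int_k^{v^\ep}(\xi-k)\FF_u(\xi+Z,\x)\,\d\xi\le C.
\]
In particular, $|P|$ is bounded in $L^2$. Let $\mu$ be a weak limit of $|P|$ along a subsequence. The drift converges strongly, so \eqref{eq:mu} and \eqref{eq:locen} follow. Also $\mu\ge1$ and $\mu\ge|\nabla_yv|$.

3. {\it Differences}. The analogue of \eqref{eq:kato} holds for $\ep>0$ by Kato's inequality, and it passes to the limit by Lemma \ref{lem:conv}.\qed
\end{pf}

We always use the representative in (i). The limits $u(z,x\pm)$ then exist for all $(z,x)$ with $0<t<T$, and $u(z,x+)\le u(z,x-)$. Since
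\[
u(z,x-)=\inf_{\ell>0}\Big(\frac1\ell\int_{x-\ell}^xu(z,x')\,\d x'+C\ell\Big),
\]
the function $u(z,x-)$ is upper semicontinuous in $(z,x)$. Likewise, $u(z,x+)$ is lower semicontinuous. The measure $\nu$ in \eqref{eq:mu} has the form $\nu_z(\d x)\,\d z$, where $\nu_z$ has mass at most $C$ on every interval of length one.

\begin{defin}[Shock fronts]
A path $Z\in\X$ \emph{has a shock front} if the set of $z\in(0,T)\times\R^n$ for which $u[Z](z,\cdot)$ has a jump is of positive Lebesgue measure.
\end{defin}

No regularity of this set is assumed.

\section{Framework for the Linearized Estimates}\label{sec:frame}

Both $\mu$ and $|w|$ in Lemma \ref{lem:basic} are non-negative subsolutions of an operator $\PP$. In this section, we prove two estimates for such functions, assuming throughout that $|b|,|\beta|\le C_0$.

\subsection{Slice Estimate}

\begin{lma}\label{lem:slice}
There are $K\ge4$ and $C$, depending only on $C_0$ and $d$, with the following property. Let $r\le1$, and let $0\le\mu\in L^1(B_{Kr})$ satisfy $\PP\mu\le C_0\mu+\nu_z(\d x)\d z$, where $\nu_z\ge0$ has mass at most $C_0$ on every interval of length one. Then
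\[
\int_{|x|<4r^2}\mu(z,x)\,\d x\le C\Big(\frac1{|Q_r|}\int_{B_{Kr}}\mu+r^2\Big)\qquad\mbox{for a.e. $z\in Q_{2r}$}.
\]
\end{lma}

\begin{pf}
Replace $\mu$ by $r^2\mu(r^2t,ry,r^2x)$. Let $\psi=\psi_0(|x|+C_0t)$, where $\psi_0$ is smooth and non-increasing, equals $1$ on $(-\infty,4+9C_0]$, and vanishes on $[5+9C_0,\infty)$. Then $\pd_t\psi+b\,\pd_x\psi\le0$, so $M=\int\psi\mu\,\d x$ satisfies
\[
\pd_tM-\Delta_yM+\nabla_y\cdot(\bar\beta M)\le CM+Cr^2\quad\mbox{in $Q_3$},\qquad|\bar\beta|\le C_0.
\]
For cutoff functions $\phi,\tilde\phi$ with $\tilde\phi=1$ on the support of $\phi$, it follows that
\[
\phi M\le C(\Gamma+|\nabla_y\Gamma|)*\big(\tilde\phi(M+r^2)\big).
\]
The kernel is in $L^q_{\rm loc}$ for $q<\frac{n+2}{n+1}$. Finitely many applications of Young's inequality give $\|M\|_{L^\infty(Q_2)}\le C(\|M\|_{L^1(Q_3)}+r^2)$.\qed
\end{pf}

\subsection{Window Estimate}

Fix an even function $\chi\in C^2(\R)$ with $\chi=1$ on $[-1,1]$, $\chi=0$ outside $[-2,2]$, and $\chi'(\xi)=-c(\xi-1)^5(2-\xi)^5$ on $[1,2]$. Then
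\begin{equation}\label{eq:chi}
|\chi''|\le C|\chi'|^{4/5}.
\end{equation}

\begin{lma}\label{lem:window}
Given $c_0>0$, there are $\delta_0>0$ and $C$, depending only on $c_0$, $C_0$, and $d$, with the following property. Let $\delta,\kappa\in(0,\delta_0]$, let $E\subset\overline{Q_4}$ be compact and non-empty, and let $s:E\to[-\delta,\delta]$ satisfy $|s(z)-s(z')|\le\delta\an{z-z'}$. Assume that, for every $z'\in E$,
\begin{equation}\label{eq:inward}
\pm b\le-c_0\quad\mbox{a.e. on }\{(z,x)\in B_4:\ \pm(x-s(z'))>\kappa+\delta\an{z-z'}\}.
\end{equation}
Then there are smooth functions $\tilde s$ and $D>0$ on $Q_4$, with
\[
|\tilde s|+D\le C(\delta+\kappa)\quad\mbox{on $Q_4$},\qquad |\tilde s-s|\le D\le C\kappa\quad\mbox{on $E\cap Q_4$},
\]
for which the windows
\[
\zeta_\ell(z,x)=\chi\Big(\frac{x-\tilde s(z)}{D(z)+\ell}\Big),\qquad0\le\ell\le\tfrac12,
\]
obey the following estimates. If $0\le\mu\in L^1(B_4)$, $\PP\mu\le\nu$ for a measure $\nu\ge0$, and $\MM=\int_{B_4}\mu+\nu(B_4)$, then
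\begin{align}
&\int_{B_3}\mu\,|L\zeta_0|\le C\MM,\qquad\int_{B_3}\mu\,|\nabla_y\zeta_0|^2\le C\delta^{4/5}\MM,\label{eq:w1}\\
&\int_{B_3}\mu\,|\zeta_\ell-\zeta_0|\le C\ell\MM.\label{eq:w2}
\end{align}
If \eqref{eq:inward} holds with $\kappa=0$, then also
\begin{equation}\label{eq:w3}
\int_{E\cap Q_3}\int_{|x-s(z)|<\ell}\mu\,\d x\,\d z\le C\ell\MM.
\end{equation}
\end{lma}

\begin{pf}
The proof has three steps.

1. {\it Construction}. We use Whitney's extension method \cite[Ch.~VI]{Ste70} for the metric $\an{z-z'}^{2/5}$. Let $z^*\in E$ denote a point nearest to $z$, and set
\[
\lambda(z)=\big(\kappa/\delta+\an{z-z^*}\big)^{2/5}.
\]
This function is positive and $1$--Lipschitz in the metric. Hence there is a smooth partition of unity $\{\varphi_i\}$ on $Q_4$, subordinate to balls of centers $z_i$ and radii $\lambda(z_i)/10$ with bounded overlap, such that $|\pd_t\varphi_i|\le C\lambda^{-5/2}$ and $|\nabla_y^j\varphi_i|\le C\lambda^{-j}$ for $j=1,2$. Define
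\[
\tilde s=\sum_i\varphi_i\,s(z_i^*),\qquad D=C_1\delta\sum_i\varphi_i\,\lambda(z_i)^{5/2}.
\]
On the support of $\varphi_i$, we have $|s(z_i^*)-s(z^*)|\le C\delta\lambda(z)^{5/2}$. Thus, for $C_1$ large,
\begin{equation}\label{eq:D}
|\tilde s(z)-s(z^*)|+\kappa+\delta\an{z-z^*}<D(z)\le C\big(\kappa+\delta\an{z-z^*}\big),
\end{equation}
and
\[
|\pd_t\tilde s|+|\pd_tD|\le C\delta,\qquad|\nabla_y^j\tilde s|+|\nabla_y^jD|\le C\delta^{2j/5}D^{1-2j/5},\quad j=1,2.
\]
We take $\delta_0$ so small that $|\tilde s|+D\le\frac12$.

2. {\it Pointwise bounds}. Put
\[
D_\ell=D+\ell,\qquad \xi=\frac{x-\tilde s}{D_\ell},\qquad \omega=\frac{|\chi'(\xi)|}{D_\ell}.
\]
On $\{1\le|\xi|\le2\}$, Step 1 gives
\[
L\xi=\frac{b+O(\delta^{2/5})}{D_\ell},\qquad|\nabla_y\xi|^2\le C\delta^{4/5}D_\ell^{-4/5}.
\]
By \eqref{eq:inward} and \eqref{eq:D}, $b\,\chi'(\xi)\ge c_0|\chi'(\xi)|$ almost everywhere. By \eqref{eq:chi},
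\[
|\chi''(\xi)|\,|\nabla_y\xi|^2\le C\omega^{4/5}\le\tfrac{c_0}4\,\omega+C.
\]
This is the point at which an order of flatness larger than $2$ is needed. For small $\delta_0$, we conclude that
\begin{equation}\label{eq:Lzeta}
\tfrac{c_0}2\,\omega-C\le L\zeta_\ell\le C\omega+C,\qquad|\nabla_y\zeta_\ell|^2\le C\delta^{4/5}\omega.
\end{equation}

3. {\it Integration}. Let $0\le\phi\in C_c^\infty(B_4)$ equal $1$ on $B_3$, with $|\nabla_y\phi|^2\le C\phi$. By \eqref{eq:Lzeta} and Young's inequality,
\[
L\big((1-\zeta_\ell)\phi\big)=-\phi L\zeta_\ell+(1-\zeta_\ell)L\phi-2\nabla_y\zeta_\ell\cdot\nabla_y\phi\le-\tfrac{c_0}4\,\phi\,\omega+C.
\]
Testing $\PP\mu\le\nu$ with $(1-\zeta_\ell)\phi$ gives $\int_{B_3}\mu\,\omega\le C\MM$, uniformly in $\ell$. With \eqref{eq:Lzeta}, this proves \eqref{eq:w1}. Since $0\le\pd_\ell\zeta_\ell=|\xi|\omega\le2\omega$, integration in $\ell$ proves \eqref{eq:w2}.

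Finally, if \eqref{eq:inward} holds with $\kappa=0$, apply \eqref{eq:w2} for $\kappa\to0$. For $z\in E$ and $0<|x-s(z)|<\ell$, we have $\zeta_\ell=1$ and $\zeta_0\to0$. Fatou's lemma yields \eqref{eq:w3}.\qed
\end{pf}

\section{Flatness of Shock Fronts}\label{sec:flat}

In this section, we fix a path $Z$ that has a shock front, and $u=u[Z]$. Condition (H3) is not used.

By semicontinuity, the set of $(z,x)$ at which the jump is at least $2/N$ is closed. Choose $N$ so large that $Z\in\X_N$, $|u|\le N-1$, and some compact part of this set, contained in $\{\frac1N\le t\le T-\frac1N\}$, has a projection of positive measure in $z$. Select the smallest $x$ over each $z$, and apply Lusin's theorem. We obtain a compact set $E_0$ of positive measure and a continuous function $s:E_0\to\R$ such that
\[
u^\pm(z):=u(z,s(z)\pm)\ \mbox{ are continuous on $E_0$},\qquad u^--u^+\ge2/N.
\]
Let
\[
\sigma(z)=\frac{f(u^-(z),\x)-f(u^+(z),\x)}{u^-(z)-u^+(z)},\qquad\x=(s(z),y),
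\]
be the Rankine--Hugoniot speed. By semicontinuity again, for each $z\in E_0$,
\begin{equation}\label{eq:range}
u^+(z)-o(1)\le u(z',x)\le u^-(z)+o(1)\qquad\mbox{as $(z',x)\to(z,s(z))$}.
\end{equation}

\subsection{Parabolic Flatness}

\begin{lma}\label{lem:par}
For every $\delta>0$, there is $r_0>0$ such that, for all $z\in E_0$ and all $(z',x)\in B_{r_0}(z,s(z))$ with $t'\ge t$,
\begin{equation}\label{eq:par}
|u(z',x)-u^\pm(z)|\le\delta\quad\mbox{if}\quad\pm\big(x-s(z)-\sigma(z)(t'-t)\big)>\delta\|z'-z\|^2,
\end{equation}
and, for all $z,z'\in E_0$ with $\|z'-z\|<r_0$,
\begin{equation}\label{eq:pair}
|s(z')-s(z)-\sigma(z)(t'-t)|\le\delta\|z'-z\|^2.
\end{equation}
If $z$ is a density point of $E_0$, then \eqref{eq:par} holds in a full neighborhood of $(z,s(z))$, without the restriction $t'\ge t$.
\end{lma}

\begin{pf}
1. {\it Blow-up}. Let $z_j\to z_0$ in $E_0$ and $r_j\to0$, and set
\[
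U_j(t,y,x)=u\big(t_j+r_j^2t,\ y_j+r_jy,\ s(z_j)+r_j^2(x+\sigma(z_j)t)\big).
\]
The rescaled $Z$ tends to a constant. By the argument for Lemma \ref{lem:basic}(i), a subsequence converges to a function $U$, locally uniformly in $z$ with values in $L^1_{\rm loc}(\R)$. Write $u^\pm=u^\pm(z_0)$. By \eqref{eq:range} and $\pd_xU_j\le Cr_j^2$, the limit takes values in $[u^+,u^-]$, is non-increasing in $x$, and satisfies $U(0,0,x)=u^\pm$ for $\pm x>0$. It solves
\[
\pd_tU+\pd_xf_0(U)=\Delta_yU,
\]
where $f_0$ is convex and $f_0(u^\pm)=0$. Hence $P=U-u^+\ge0$ satisfies $-CP\le f_0(U)\le0$. For a test function $\psi(t,x)\ge0$, the function $M=\int\psi P\,\d x$ is bounded and continuous, and
\[
\pd_tM-\Delta_yM=\int\big(P\,\pd_t\psi+f_0(U)\,\pd_x\psi\big)\,\d x.
\]

2. {\it Identification of the limit}. First take $\psi$ with $\pd_t\psi\ge C|\pd_x\psi|$ on a short interval $(-\tau,0]$, and with $\psi(0,\cdot)$ supported near an arbitrary point $x_1>0$. Then $M\ge0$ is a supersolution of the heat equation with $M(0,0)=0$. By the strong maximum principle, $M(0,\cdot)=0$. Thus $P=0$ on $\{t=0,\ x>0\}$.

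Next take $\psi=\psi_1(x)\psi_0(x+Ct)$, where $\psi_1$ is non-decreasing and supported in $\{x\ge0\}$, and $\psi_0$ is non-increasing and vanishes near $+\infty$. Then $M$ is a subsolution for $t>0$ with zero initial data, so $M=0$. The same arguments apply to $u^--U$ on $\{x<0\}$. Therefore,
\[
U=u^\pm\qquad\mbox{on $\{t\ge0,\ \pm x>0\}$}.
\]
Since $\pd_xU_j\le Cr_j^2$, the convergence is uniform on compact subsets of $\{t\ge0,\ x\ne0\}$.

3. {\it Conclusion}. If \eqref{eq:par} failed along a sequence of points, we would choose $r_j$ so that these points have rescaled coordinate $x=\pm1$. Their rescaled $z$--coordinates would be bounded, which contradicts Step 2.

For $\delta<1/N$, the jump of $u(z',\cdot)$ at $s(z')$ cannot lie in either region of \eqref{eq:par}. This gives \eqref{eq:pair} for $t'\ge t$. The other case follows by exchanging $z$ and $z'$ and using the continuity of $\sigma$.

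Finally, let $z$ be a density point, and let $r=\|z'-z\|>0$ be small. There is $z''\in E_0\cap Q_{2r}(z)$ with $t''\le t-r^2\le t'$. Apply \eqref{eq:par} at $z''$ and \eqref{eq:pair} to $(z'',z)$, both with $\delta/20$ in place of $\delta$. The continuity of $\sigma$ and $u^\pm$ gives the last claim.\qed
\end{pf}

\subsection{Decay of the Transverse Gradient}

The characteristics carry the mass of $\mu$ into the front. However, $\mu$ is a function, so it has no mass on the front itself. We turn this observation into a decay rate.

\begin{lma}\label{lem:decay}
There is a set $E_1\subset E_0$ of positive measure such that, for $z\in E_1$,
\[
\frac1{|Q_r|}\int_{B_r(z,s(z))}\mu=o(r^{3/2})\qquad\mbox{as $r\to0$}.
\]
\end{lma}

\begin{pf}
1. {\it Localization}. Choose $z_*\in E_0$ such that every neighborhood of $z_*$ meets $E_0$ in a set of positive measure. The change of variable $x\mapsto x-\sigma(z_*)t$ subtracts a constant from $b$ and does not affect the conclusion, so we may assume that $\sigma(z_*)=0$.

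Since $f_{uu}>0$, Lemma \ref{lem:par} provides $c_0>0$ with the following property. For each small $\delta$, there are $\ell_*>0$ and a compact set $E\subset E_0$ of positive measure such that, for $z,z'\in E$,
\begin{align}
&|s(z)-s(z')|\le\delta|t-t'|+\delta|y-y'|^2,\label{eq:E1}\\
&\pm b(z,x)\le-c_0\qquad\mbox{for $0<\pm(x-s(z))<\ell_*$}.\label{eq:E2}
\end{align}
We fix $\delta$ small in terms of $c_0$, $d$, and the bound on the drift. Define
\[
\varrho(z,x)=\min_{z'\in E}\big\{|x-s(z')|+\delta|t-t'|+\delta|y-y'|^2\big\}.
\]
This function is locally Lipschitz, and
\[
|\pd_t\varrho|\le\delta,\qquad|\pd_x\varrho|\le1,\qquad|\nabla_y\varrho|^2\le4\delta\varrho,\qquad\Delta_y\varrho\le2n\delta,
\]
the last inequality in the sense of distributions. By \eqref{eq:E1}, $\varrho=|x-s(z)|$ when $z\in E$.

2. {\it Absorption inequality}. Let $B_r$ be centered at a point $(z,s(z))$ with $z\in E$, where $r$ is small, and let $\ell\le r^2$. Let $H$ be smooth and concave, with $H(0)=0$, $H'=1$ on $[0,\ell]$, and $H'=0$ on $[2\ell,\infty)$. Let $\phi\ge0$ be a cutoff function for $B_{2r}$, equal to $1$ on $B_r$, with $|L\phi|\le Cr^{-2}$ and $|\nabla_y\phi|^2\le Cr^{-2}\phi$. By Step 1,
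\[
LH(\varrho)\le H'(\varrho)\big(-\tfrac34c_0\mathbf 1_E+C\mathbf 1_{E^c}\big),\qquad
2|\nabla_yH(\varrho)||\nabla_y\phi|\le\delta H'(\varrho)\phi+C\ell r^{-2},
\]
where the indicator functions refer to the variable $z$. Hence
\[
L\big(H(\varrho)\phi\big)\le H'(\varrho)\,\phi\,\big(-\tfrac12c_0\mathbf 1_E+C\mathbf 1_{E^c}\big)+C\ell r^{-2}\mathbf 1_{B_{2r}}.
\]
We test \eqref{eq:mu} with $H(\varrho)\phi$. This is justified by mollification, since $\mu$ is a locally integrable function and the Laplacian of the test function is bounded above by a bounded function. We obtain
\[
\int_{B_r\cap\{\varrho<\ell\}}\mu\le C\int_{B_{2r}}\mathbf 1_{E^c}\,\mu+\frac{C\ell}{r^2}\int_{B_{2r}}\mu+C\ell|Q_r|.
\]
By Lemma \ref{lem:slice},
\begin{equation}\label{eq:absorb}
\int_{B_r\cap\{\varrho<\ell\}}\mu\le C\Big(\frac{\ell}{r^2}+\frac{|Q_{2r}\setminus E|}{|Q_r|}\Big)\Big(\int_{B_{Kr}}\mu+r^2|Q_r|\Big).
\end{equation}

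3. {\it Iteration}. By Egorov's theorem, there is a compact set $E'\subset E$ of positive measure on which $|Q_{2r}(z)\setminus E|/|Q_r|\to0$ uniformly. Set
\[
\Omega_r=\bigcup_{z\in E'}B_r(z,s(z)),\qquad \Theta(r)=\int_{\Omega_r}\mu.
\]
Let $0<\lambda\le\frac12$, and let $\{z_i\}$ be a maximal $\frac r2$--separated subset of $E'$. By \eqref{eq:E1}, the boxes $B_r(z_i,s(z_i))$ cover $\Omega_{\lambda r}$. The boxes $B_{Kr}(z_i,s(z_i))$ have bounded overlap, and their number is at most $C/|Q_r|$. On $\Omega_{\lambda r}$, we have $\varrho<3\lambda^2r^2$. Summing \eqref{eq:absorb} with $\ell=3\lambda^2r^2$ gives
\[
\Theta(\lambda r)\le C\lambda^2\big(\Theta(Kr)+r^2\big)\qquad\mbox{for $r\le r(\lambda)$},
\]
with $C$ independent of $\lambda$. Fix $\tau=\lambda/K$ so small that
\[
\Theta(\tau r)\le\tfrac12\tau^{7/4}\big(\Theta(r)+r^{7/4}\big)
\]
for all small $r$. Iteration yields $\Theta(r)\le Cr^{7/4}$. By Fubini's theorem,
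\[
\int_{E'}\Big(\frac1{|Q_r|}\int_{B_r(z,s(z))}\mu\Big)\d z\le\Theta(r)\le Cr^{7/4}.
\]
Multiply by $r^{-3/2}$ and sum over small dyadic $r$. The sum is finite, so the claim holds for almost every $z\in E'$.\qed
\end{pf}

Removing a null set, we assume that every point of $E_1$ is a density point of $E_0$.

\begin{prop}[Flatness of order $\frac52$]\label{prop:flat}
For every $z\in E_1$ and $\delta>0$, there is a neighborhood of $(z,s(z))$ in which
\begin{equation}\label{eq:flat}
|u(z',x)-u^\pm(z)|\le\delta\quad\mbox{if}\quad\pm\big(x-s(z)-\sigma(z)(t'-t)\big)>\delta|t'-t|+|y'-y|^{5/2}.
\end{equation}
\end{prop}

\begin{pf}
We treat the upper sign. The lower bound for $u$ follows from \eqref{eq:range}. If $|t'-t|\ge|y'-y|^2$, the upper bound is contained in Lemma \ref{lem:par}. Otherwise, let $r=|y'-y|$ and
\[
x_1=s(z)+\big(\sigma(z)(t'-t)+\delta|t'-t|\big),
\]
so that $|x_1-s(z)|\le Cr^2$. Lemmas \ref{lem:slice} and \ref{lem:decay} bound the integral of $|\nabla_yu|$ over $\{|x-s(z)|<Cr^2\}$ by $o(r^{3/2})$, on almost every slice over $Q_{2r}(z)$. Using the continuity in Lemma \ref{lem:basic}(i), we deduce that
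\[
\int_{x_1}^{x_1+r^{5/2}}|u(t',y',x)-u(t',y,x)|\,\d x=o(r^{5/2}).
\]
By Lemma \ref{lem:par}, applied with $\delta/3$, we have $u(t',y,x)\le u^+(z)+\delta/3$ on this interval. Hence $u(z',x_2)\le u^+(z)+2\delta/3$ at some point $x_2$ of the interval. Since $\pd_xu\le C$, we get $u(z',x)\le u^+(z)+\delta$ for all $x>x_2$ in a small neighborhood of $s(z)$.\qed
\end{pf}

\section{Instability of Flat Fronts}\label{sec:inst}

We now describe flatness by a closed condition on the path $Z$, and show that this condition is destroyed by a suitable perturbation of the force.

A \emph{frame of level $N$} is a tuple $\pi=(\bar z,\bar x,r,u^-,u^+)$ with
\[
\tfrac1{2N}\le\bar t\le T-\tfrac1{2N},\qquad r>0,\qquad|u^\pm|\le N,\qquad u^--u^+\ge\tfrac1N.
\]
Let $\bar\x=(\bar x,\bar y)$, let $\sigma$ be the Rankine--Hugoniot speed of $u^\pm$ for the flux $f(\cdot,\bar\x)$, and set
\[
\Psi(t,y,x)=\big(\bar t+r^2t,\ \bar y+ry,\ \bar x+r^2(x+\sigma t)\big).
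\]
By (H2), there is $c_0=c_0(N)>0$ such that $\pm(f_u(u^\pm,\bar\x)-\sigma)\le-2c_0$.

\begin{defin}[Flat paths]\label{def:flat}
Let $0<\delta<\frac1{4N}$, $r\le\delta^2$, $Z\in\X_N$, and $U=u[Z]\circ\Psi$. Let $E$ be the set of $z'\in\overline{Q_4}$ for which there is $x'\in[-\delta,\delta]$ with
\begin{equation}\label{eq:witness}
|U-u^\pm|\le\delta\quad\mbox{a.e. on }\{(z,x)\in B_{1/\delta}:\ \pm(x-x')>\delta\an{z-z'}\}.
\end{equation}
The path $Z$ is \emph{$\delta$--flat in $\pi$} if $|Q_4\setminus E|\le\delta$ and the oscillation of $Z\circ\Psi$ on $B_{1/\delta}$ is at most $\delta$.
\end{defin}

The set $E$ is compact. By Lemma \ref{lem:basic}(i), the inequality in \eqref{eq:witness} holds on every $z$--slice. Since $U$ cannot be within $\delta$ of both $u^+$ and $u^-$, the point $x'=s(z')$ is unique, and
\[
|s(z)-s(z')|\le\delta\an{z-z'}\qquad\mbox{for $z,z'\in E$}.
\]

By (H3) and compactness, there are $k_0$ and $c_1>0$ such that, for each $\bar\x$, some pair $k,l\le k_0$ gives a function
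\[
g_\pi=g_k(\bar\x)g_l-g_l(\bar\x)g_k\qquad\mbox{with}\qquad g_\pi(\bar\x)=0,\quad|\nabla_yg_\pi(\bar\x)|\ge c_1.
\]
Let $\vartheta(t)=e^{-1/t}$ for $t>0$ and $\vartheta(t)=0$ for $t\le0$. Define
\begin{equation}\label{eq:h}
h_\pi(t,\x)=\frac1r\,\vartheta\Big(\frac{t-\bar t}{r^2}\Big)g_\pi(\x).
\end{equation}

\begin{prop}[Instability]\label{prop:inst}
For every $N$, there is $\delta_N\in(0,\frac1{4N})$ with the following property. If $\pi$ is a frame of level $N$, $0<\eta\le\delta_N$, and both $Z$ and $Z+\eta h_\pi$ belong to $\X_N$, then they are not both $\delta_N$--flat in $\pi$.
\end{prop}

\begin{pf}
Suppose not. Then there is a sequence of frames and of paths $Z$ and $Z'=Z+\eta h_\pi$, both $\delta$--flat, with $0<\eta\le\delta\to0$. We omit the index of the sequence. Constants do not depend on it, and all limits are taken along it. Let $(U,E,s)$ and $(U',E',s')$ be associated with $Z$ and $Z'$, and set $\hat E=E\cap E'$, so that $|Q_4\setminus\hat E|\to0$. After passing to a subsequence,
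\[
\nabla_yg_\pi(\bar\x)\to a\ne0,\qquad f_u(u^\pm,\bar\x)-\sigma\to b^\pm,\qquad b^+<0<b^-.
\]
We derive a contradiction in five steps.

\smallskip
1. {\it The normalized difference}. Let $w=(U'-U)/\eta$. It vanishes for $t\le0$. By \eqref{eq:kato},
\begin{equation}\label{eq:w}
\PP w=\vartheta'(t)\gamma,\qquad\PP|w|\le C|\gamma|,\qquad\gamma:=r^{-1}g_\pi\circ\Psi,
\end{equation}
where now
\[
b=\int_0^1f_u\big(U+\lambda(U'-U),\cdot\big)\,\d\lambda-\sigma,\qquad|\beta|\le Cr.
\]
We have $|\gamma|\le C(|t|+|x|+|y|)$, and $\gamma\to a\cdot y$ locally uniformly. By \eqref{eq:witness}, $b\to b^\pm$ uniformly on compact subsets of $\{\pm x>0\}$.

We claim that, for every $R$,
\begin{equation}\label{eq:growth}
\int_{|x|<R}|w(z,x)|\,\d x\le C_R(1+|y|)\qquad\mbox{for $t\le16$}.
\end{equation}
Indeed, multiply the inequality in \eqref{eq:w} by a shrinking cutoff $\psi(t,x)$, as in the proof of Lemma \ref{lem:slice}. Duhamel's formula shows that the finite quantity $p(t)=\sup_y(1+|y|)^{-1}\int\psi|w|\,\d x$ satisfies
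\[
p(t)\le C_R+C\int_0^t(t-\tau)^{-1/2}p(\tau)\,\d\tau.
\]
The singular Gronwall inequality gives \eqref{eq:growth}.

For $z\in\hat E$, we have $|U'-U|\ge\frac1{2N}$ between $s(z)$ and $s'(z)$. Hence, by \eqref{eq:growth},
\begin{equation}\label{eq:ss}
|s-s'|\le C_2\eta\qquad\mbox{on $\hat E$}.
\end{equation}

\smallskip
2. {\it The mass in the window}. By \eqref{eq:witness} and \eqref{eq:ss}, Lemma \ref{lem:window} applies to $(\hat E,s)$, to the drift of $w$, and to $\kappa=C_2\eta$. Let $\zeta_\ell$ be the resulting windows, and define
\[
M(z)=\int\zeta_0\,w\,\d x.
\]
By \eqref{eq:w},
\[
\pd_tM-\Delta_yM=\int\big(wL\zeta_0+\zeta_0\vartheta'\gamma\big)\,\d x-\nabla_y\cdot\int w\,\big(2\nabla_y\zeta_0+\zeta_0\beta\big)\,\d x.
\]
We apply \eqref{eq:w1} to $|w|$, for which $\MM\le C$. The first integral on the right is then bounded in $L^1(Q_3)$. By the Cauchy--Schwarz inequality and \eqref{eq:growth},
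\begin{equation}\label{eq:cross}
\Big\|\int w\,\nabla_y\zeta_0\,\d x\Big\|_{L^2(Q_3)}^2\le C\int_{B_3}|w|\,|\nabla_y\zeta_0|^2\le C\delta^{4/5}.
\end{equation}
Thus the second integral is bounded in $L^2(Q_3)$, and $M$ itself is bounded. We use $\nabla_y\Gamma\in L^q_{\rm loc}$ for the first term and the energy estimate for the second. This gives
\begin{equation}\label{eq:Lq}
\|\nabla_yM\|_{L^q(Q_2)}\le C\qquad\mbox{for a fixed $q\in\big(1,\tfrac{n+2}{n+1}\big)$}.
\end{equation}

\smallskip
3. {\it The transverse gradients are small}. Let $\hat\mu=r\,\mu\circ\Psi$, where $\mu$ is given by Lemma \ref{lem:basic}(ii) for $Z$. Then $|\nabla_yU|\le C\hat\mu$. By \eqref{eq:locen}, for every test function $\phi\ge0$,
\[
\int\hat\mu^2\phi\le C_\phi\Big(r^2+\sup_{{\rm supp}\,\phi}(v\circ\Psi-k)^2\Big).
\]
Hence $\hat\mu$ is bounded in $L^2(B_4)$. Taking $k=u^\pm-Z(\bar z,\bar x)$ and using Definition \ref{def:flat}, we see that $\hat\mu\to0$ in $L^2(B_4\cap\{|x|>\ell\})$ for each $\ell>0$. Therefore, $\hat\mu\to0$ in $L^1(B_4)$.

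By \eqref{eq:mu}, for the drift $(f_u(U,\cdot)-\sigma,\ rG_u(U,\cdot))$, we have
\[
\PP\hat\mu\le Cr^2\hat\mu+Cr\,(Cr^2-\pd_xU).
\]
The mass of the right-hand side on $B_4$ tends to zero. This drift satisfies \eqref{eq:inward} for $(E,s)$ with $\kappa=0$. Thus \eqref{eq:w3} yields, uniformly in $\ell\in(0,\frac12]$,
\begin{equation}\label{eq:small}
\int_{E\cap Q_3}\int_{|x-s(z)|<\ell}|\nabla_yU|\,\d x\,\d z\le o(1)\,\ell.
\end{equation}
The same holds for $(U',E',s')$.

\smallskip
4. {\it The mass is asymptotically independent of $y$}. We have
\[
\nabla_yM=\int w\,\nabla_y\zeta_0\,\d x+\frac1\eta\int\zeta_0\,(\nabla_yU'-\nabla_yU)\,\d x.
\]
The first term tends to zero by \eqref{eq:cross}. For $z\in\hat E$, the support of $\zeta_0(z,\cdot)$ lies within a distance $C\eta$ of both $s(z)$ and $s'(z)$. By \eqref{eq:small} with $\ell=C\eta$, the second term tends to zero in $L^1(\hat E\cap Q_2)$. On $Q_2\setminus\hat E$, whose measure tends to zero, we use \eqref{eq:Lq} and H\"older's inequality. We conclude that
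\begin{equation}\label{eq:const}
\nabla_yM\to0\qquad\mbox{in $L^1(Q_2)$}.
\end{equation}

\smallskip
5. {\it The limit of the mass}. By \eqref{eq:growth}, a subsequence of $w$ converges weakly to a measure $w_\infty$ on $\{t<16\}$. This measure vanishes for $t<0$, and its $x$--integrals over bounded sets grow at most linearly in $y$. On $\{\pm x>0\}$,
\[
\pd_tw_\infty+b^\pm\pd_xw_\infty-\Delta_yw_\infty=\vartheta'(t)\,a\cdot y.
\]
Since $b^+<0<b^-$, the lines $x-b^\pm t={\rm const}$ move away from $\{x=0\}$ as $t$ decreases. Testing with functions of $x-b^\pm t$ and using uniqueness for the heat equation, we find that
\[
w_\infty=\vartheta(t)\,a\cdot y\qquad\mbox{on $\{x\ne0\}$}.
\]

For fixed $\ell\in(0,\frac12]$, let $M_\ell=\int\chi(x/\ell)\,w_\infty(\d x)$. The derivative of $\chi(x/\ell)$ is supported away from $x=0$. Hence \eqref{eq:w} gives
\[
\pd_tM_\ell-\Delta_yM_\ell=\Big((b^--b^+)\vartheta+\ell\,\vartheta'\!\int\chi\Big)\,a\cdot y,
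\]
and therefore
\[
M_\ell=\Big((b^--b^+)\int_0^t\vartheta+\ell\,\vartheta\int\chi\Big)\,a\cdot y.
\]
Now $\zeta_\ell\to\chi(x/\ell)$ uniformly on $B_3$. By \eqref{eq:w2}, $\int\zeta_\ell w\,\d x$ differs from $M$ by at most $C\ell$ in $L^1(Q_3)$. Passing to the limit and then letting $\ell\to0$, we obtain
\[
M\to(b^--b^+)\Big(\int_0^t\vartheta\Big)\,a\cdot y\qquad\mbox{in $\mathcal D'(Q_2)$}.
\]
Since $a\ne0$, this contradicts \eqref{eq:const}.\qed
\end{pf}

\section{Almost Sure Absence of Shock Fronts}\label{sec:as}

The results of \S\ref{sec:flat}--\S\ref{sec:inst} combine into a deterministic statement.

\begin{thm}\label{thm:det}
Assume {\rm (H1)--(H3)}. The set of paths in $\X$ that have a shock front is contained in a countable union of closed sets $\mathcal K$. For each of them, there are a path $h$ of the form \eqref{eq:h} and a number $\eta_0>0$ such that
\begin{equation}\label{eq:disjoint}
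\mathcal K\cap(\mathcal K+\eta h)=\emptyset\qquad\mbox{for $0<\eta\le\eta_0$}.
\end{equation}
\end{thm}

\begin{pf}
For $N\in\mathbb N$ and a frame $\pi$ of level $N$ with rational entries and $r\le\delta_N^2$, let $\mathcal K$ be the set of $Z\in\X_N$ that are $\delta_N$--flat in $\pi$. Then \eqref{eq:disjoint} is Proposition \ref{prop:inst}.

1. {\it The sets are closed}. Let $Z_j\in\mathcal K$ converge to $Z$, and let $E^j$ and $E$ be the corresponding sets in Definition \ref{def:flat}. By Lemma \ref{lem:conv}, $U_j\to U$ in $L^1$. If $z'\in E^j$ for infinitely many $j$, the points $x'_j$ have a limit point $x'$, and \eqref{eq:witness} passes to the limit. Thus $\limsup_jE^j\subset E$, and $|Q_4\setminus E|\le\delta_N$ by Fatou's lemma.

2. {\it The sets cover all paths with a front}. Let $Z$ have a shock front, and let $N$ and $E_1$ be as in \S\ref{sec:flat}. Put $\delta=\delta_N$. There are $r_1>0$ and a set $E_2\subset E_1$ of positive measure such that \eqref{eq:flat} holds with $\delta/100$ in $B_{r_1}(z,s(z))$ for every $z\in E_2$. Let $z_0$ be a density point of $E_2$, and consider the frame
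\[
\big(z_0,\ s(z_0),\ r,\ u^-(z_0),\ u^+(z_0)\big)
\]
with $r$ small and rational.

As $r\to0$, the rescaled $E_2$ fills $Q_5$ up to a set of measure $o(1)$. Over its points in $Q_5$, the rescaled positions of the jumps are $o(1)$ by \eqref{eq:pair}, and $\sigma$ and $u^\pm$ differ from their values at $z_0$ by $o(1)$. The term $|y'-y|^{5/2}$ in \eqref{eq:flat} acquires a factor $r^{1/2}$, and the oscillation of $Z\circ\Psi$ on $B_{2/\delta}$ is $o(1)$. For small $r$, all the requirements of Definition \ref{def:flat} therefore hold with the tolerance $\delta/2$, on the larger sets $Q_5$ and $B_{2/\delta}$. They continue to hold with the tolerance $\delta$ when the other entries of the frame are replaced by sufficiently close rational numbers.\qed
\end{pf}

\begin{cor}\label{cor:as}
Almost surely, the path $Z=\sum_kg_kW_k$ has no shock front.
\end{cor}

\begin{pf}
Let $\mathcal K$, $h$, and $\eta_0$ be as in Theorem \ref{thm:det}. The sets $\mathcal K+\eta h$, $0\le\eta\le\eta_0$, are pairwise disjoint, so all but countably many of them have probability zero. Adding $\eta h$ to $Z$ amounts to adding smooth functions of time to two of the Brownian motions. By the Cameron--Martin theorem, this preserves null sets. Hence $\mathcal K$ has probability zero.\qed
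\end{pf}

\begin{cor}\label{cor:baire}
Replace the noise in \eqref{eq:main} by the deterministic force $\sum_{k\le k_0}\gamma_k(t)g_k(\x)$. For each $u_0$, the solution has no shock front for all $\gamma$ in a residual subset of $C^\infty([0,T];\R^{k_0})$.
\end{cor}

\begin{pf}
The map $\gamma\mapsto Z=\sum_kg_k\int_0^t\gamma_k$ is linear and continuous, and its range contains every $h_\pi$. The preimage of each $\mathcal K$ is thus closed, and it has empty interior by \eqref{eq:disjoint}.\qed
\end{pf}

\begin{rem}
The proof of Corollary \ref{cor:as} uses only the quasi-invariance of the law of $Z$ under the smooth shifts \eqref{eq:h}. Neither the martingale property nor the roughness of the paths plays a role.
\end{rem}

\section{Vanishing of the Kinetic Defect Measure}\label{sec:defect}

In this section, norms without a subscript are taken in $L^2(\T^d)$. Set $\GG(t,\x,\xi)=\FF(\xi+Z(t,\x),\x)$ and
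\[
\mathcal R(t,V)=\int_{\T^d}\Big(V\,\A:\nabla^2Z-\int_0^VD_\x\cdot\GG(t,\x,\xi)\,\d\xi\Big)\d\x.
\]
The energy defect of the path $Z$ is
\[
\mathcal D[Z]=\frac12\|u_0\|^2-\frac12\|v(T)\|^2+\int_0^T\Big(\mathcal R(t,v)-\|\sqrt\A\nabla v\|^2\Big)\d t.
\]
The energy identity for \eqref{eq:visc} and Lemma \ref{lem:conv} give
\begin{equation}\label{eq:limit}
\lim_{\ep\to0}\int_0^T\Big(\|\sqrt\A\nabla v^\ep\|^2+\ep\|\nabla v^\ep\|^2\Big)\d t=\int_0^T\|\sqrt\A\nabla v\|^2\,\d t+\mathcal D[Z].
\end{equation}

\begin{prop}\label{prop:energy}
If $Z$ has no shock front, then $\mathcal D[Z]=0$.
\end{prop}

\begin{pf}
Fix $t_0>0$. For almost every $z$, the function $v(z,\cdot)$ is continuous, and its variation on bounded intervals is bounded uniformly in $z$ for $t\ge t_0$. On such an interval,
\[
\frac1{|\ell|}\int|v(z,x+\ell)-v(z,x)|^2\,\d x
\]
is therefore bounded and tends to zero as $\ell\to0$. By dominated convergence and $\nabla_yv\in L^2$,
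\[
\varpi(\ell)^2:=\sup_{|\h|\le\ell}\int_{t_0}^T\|v(t,\cdot+\h)-v(t,\cdot)\|^2\,\d t=o(\ell).
\]

We conclude by a commutator argument of the type introduced in \cite{CET94}. Let the subscript $\ell$ denote mollification in $\x$ at scale $\ell$. Then
\[
\pd_tv_\ell+\nabla\cdot\GG(v_\ell)-\A:\nabla^2(v_\ell+Z_\ell)=\nabla\cdot\big(\GG(v_\ell)-\GG(v)_\ell\big).
\]
Multiply by $v_\ell$ and integrate over $(t_0,T)\times\T^d$. With norms in $L^2$ of this set, the contribution of the right-hand side is at most
\[
\|\nabla v_\ell\|_{L^2}\,\|\GG(v_\ell)-\GG(v)_\ell\|_{L^2}\le C\,\frac{\varpi(\ell)}\ell\,\big(\varpi(\ell)+\ell\big)\to0.
\]
Letting $\ell\to0$ and then $t_0\to0$ gives $\mathcal D[Z]=0$.\qed
\end{pf}

\smallskip\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
By Corollary \ref{cor:as}, we may assume that $Z$ has no shock front.

For almost every $t$, Lemma \ref{lem:basic} shows that $\pd_xu(t,\cdot)$ is a measure and $\nabla_yu(t,\cdot)\in L^2$, so $u(t,\cdot)\in BV(\T^d)$. It is continuous on almost every line parallel to $\e$. By the slicing theorem for $BV$ functions \cite[Theorem 3.108]{AFP00}, the jump part of $\pd_xu(t,\cdot)$ vanishes, and so does that of $\nabla_yu(t,\cdot)$. This proves (i).

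By Proposition \ref{prop:energy}, \eqref{eq:limit}, and the weak lower semicontinuity of the norm, $\ep\int_0^T\|\nabla v^\ep\|^2\d t\to0$ and $\sqrt\A\nabla v^\ep\to\sqrt\A\nabla v$ strongly in $L^2$. Since $Z$ is smooth in $\x$, this proves (ii), and hence $m^u=0$.

Finally, let $\Phi\in C^2(\R)$ and $\mathbf Q_u=\Phi'\FF_u$. By (ii), we can pass to the limit in It\^o's formula for $\Phi(u^\ep)$, with the stochastic integrals converging in probability. We obtain, in the sense of distributions,
\begin{align*}
&\pd_t\Phi(u)+\nabla\cdot\mathbf Q(u,\x)-\A:\nabla^2\Phi(u)+\Phi''(u)\,\A\nabla u\cdot\nabla u\\
&\qquad=D_\x\cdot\mathbf Q-\Phi'(u)\,D_\x\cdot\FF+\frac12\Phi''(u)\sum_kg_k^2+\Phi'(u)\sum_kg_k\dot W_k.
\end{align*}
This is the entropy equality. The same passage to the limit for $\|u^\ep(t)\|^2$ gives the energy identity in (iii).\qed

\medskip
For spatially homogeneous noise, there is an exact dichotomy.

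\begin{cor}\label{cor:sharp}
Let $\FF=\FF(u)$ and $\A={\rm diag}(0,1,\dots,1)$, and assume {\rm (H1)--(H2)}. Let the noise be
\[
\sum_{\mathbf k}c_{\mathbf k}\big(\cos(2\pi\mathbf k\cdot\x)\,\dot W_{\mathbf k}+\sin(2\pi\mathbf k\cdot\x)\,\dot W'_{\mathbf k}\big).
\]
Then shock fronts are almost surely absent, for all $u_0$ and $T$, if and only if $c_{\mathbf k}\ne0$ for some $\mathbf k$ with $\A\mathbf k\ne0$.
\end{cor}

\begin{pf}
If there is such a mode, then (H3) holds and Corollary \ref{cor:as} applies.

Otherwise, take $u_0=\sin(2\pi x_1)$. The noise and the solution then depend only on $(t,x_1)$. For such paths the gradient term in $\mathcal D[Z]$ vanishes, so $\mathcal D$ is continuous in $Z$ by Lemma \ref{lem:conv}. For $Z=0$, the solution is a periodic entropy solution of a one-dimensional conservation law with strictly convex or concave flux, and it decays to its mean (see \cite{Daf16}). Hence $\mathcal D[0]>0$ for large $T$. A centered Gaussian measure charges every ball around the origin, so $\mathcal D[Z]>0$ with positive probability. Proposition \ref{prop:energy}, which does not use (H3), shows that there is a shock front on this event.\qed
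\end{pf}

\begin{thebibliography}{99}

\bibitem{ABT19} D. Alonso-Or\'an, A. Bethencourt de Le\'on, S. Takao, The Burgers' equation with stochastic transport: shock formation, local and global existence of smooth solutions, NoDEA Nonlinear Differential Equations Appl. 26 (2019), Paper 57.

\bibitem{AFP00} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{BK21} A. Boritchev, S. Kuksin, One-Dimensional Turbulence and the Stochastic Burgers Equation, American Mathematical Society, 2021.

\bibitem{CDK12} G.-Q. Chen, Q. Ding, K.H. Karlsen, On nonlinear stochastic balance laws, Arch. Ration. Mech. Anal. 204 (2012), 707--743.

\bibitem{CP21} G.-Q. Chen, P.H.C. Pang, Nonlinear anisotropic degenerate parabolic-hyperbolic equations with stochastic forcing, J. Funct. Anal. 281 (2021), 109222.

\bibitem{CP03} G.-Q. Chen, B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 645--668.

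\bibitem{CPP01} G. Citti, A. Pascucci, S. Polidoro, On the regularity of solutions to a nonlinear ultraparabolic equation arising in mathematical finance, Differential Integral Equations 14 (2001), 701--738.

\bibitem{CGM22} C. Collot, T.-E. Ghoul, N. Masmoudi, Singularity formation for Burgers' equation with transverse viscosity, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), 1047--1133; arXiv:1803.07826.

\bibitem{CET94} P. Constantin, W. E, E.S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{Daf16} C.M. Dafermos, Hyperbolic Conservation Laws in Continuum Physics, 4th ed., Springer, 2016.

\bibitem{DHV16} A. Debussche, M. Hofmanov\'a, J. Vovelle, Degenerate parabolic stochastic partial differential equations: quasilinear case, Ann. Probab. 44 (2016), 1916--1955.

\bibitem{DV10} A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing, J. Funct. Anal. 259 (2010), 1014--1042.

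\bibitem{DOW03} C. De Lellis, F. Otto, M. Westdickenberg, Structure of entropy solutions for multi-dimensional scalar conservation laws, Arch. Ration. Mech. Anal. 170 (2003), 137--184.

\bibitem{EKMS00} W. E, K. Khanin, A. Mazel, Ya. Sinai, Invariant measures for Burgers equation with stochastic forcing, Ann. of Math. 151 (2000), 877--960.

\bibitem{EVZ94} M. Escobedo, J.L. V\'azquez, E. Zuazua, Entropy solutions for diffusion-convection equations with partial diffusivity, Trans. Amer. Math. Soc. 343 (1994), 829--842.

\bibitem{FN08} J. Feng, D. Nualart, Stochastic scalar conservation laws, J. Funct. Anal. 255 (2008), 313--373.

\bibitem{FRS20} A. Figalli, X. Ros-Oton, J. Serra, Generic regularity of free boundaries for the obstacle problem, Publ. Math. Inst. Hautes \'Etudes Sci. 132 (2020), 181--292.

\bibitem{GG19} P. Gassiat, B. Gess, Regularization by noise for stochastic Hamilton--Jacobi equations, Probab. Theory Related Fields 173 (2019), 1063--1098.

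\bibitem{GM18} B. Gess, M. Maurelli, Well-posedness by noise for scalar conservation laws, Comm. Partial Differential Equations 43 (2018), 1702--1736.

\bibitem{GS17} B. Gess, P.E. Souganidis, Long-time behavior, invariant measures, and regularizing effects for stochastic scalar conservation laws, Comm. Pure Appl. Math. 70 (2017), 1562--1597.

\bibitem{HS85} R. Hardt, L. Simon, Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{Hof13} M. Hofmanov\'a, Degenerate parabolic stochastic partial differential equations, Stochastic Process. Appl. 123 (2013), 4294--4336.

\bibitem{Kru70} S.N. Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{Sch73} D.G. Schaeffer, A regularity theorem for conservation laws, Adv. Math. 11 (1973), 368--386.

\bibitem{Ste70} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

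\end{thebibliography}

\end{document}
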